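\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Lorenz Maps without a Physical Measure]{A Short Construction of Infinitely Renormalizable Lorenz Maps without a Physical Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martens and Winckler found infinitely renormalizable Lorenz maps which have no physical measure. Their construction selects parameters so as to control the critical point of each renormalization. We give a short proof of their theorem which needs no such control. If the numbers $a_1,b_1,a_2,b_2,\dots$ describing the combinatorial type grow fast enough, then every Lorenz map of that type with negative Schwarzian derivative is an example. The growth condition is explicit, and the only distortion tool is the Koebe Lemma.
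\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Lorenz maps are interval maps with two increasing branches and one discontinuity, the critical point. They model return maps of Lorenz flows. Like a unimodal map, a Lorenz map can be infinitely renormalizable and have a minimal Cantor attractor. In the unimodal case such an attractor carries a single invariant measure, which describes the statistics of almost every orbit. In the Lorenz case the two sides of the critical point have different return times, and there is room for two ergodic measures \cite{GM,MW1}. Martens and Winckler \cite{MW2} showed that typical orbits may oscillate between them. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm}
In every monotone Lorenz family there are infinitely renormalizable maps without a physical measure. They are ergodic with respect to Lebesgue measure, and their attractor is a minimal Cantor set of Lebesgue measure zero which carries exactly two ergodic probability measures.
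\end{mainthm}

The proof in \cite{MW2} is an induction on nested islands in an analytic family. It derives an asymptotic formula for the critical point of the renormalization at the full vertex of an island. The return times are tuned with this formula so that the critical point stays away from the boundary, while the ratio of the two return times builds up over many levels. Sets of orbits with the desired statistics are then obtained from absolutely continuous invariant measures of full maps, and are carried along to nearby parameters.

None of these steps is needed here. We prescribe the combinatorial type in advance, with
\[
a_1\ll b_1\ll a_2\ll b_2\ll\cdots,
\]
and study one arbitrary map of this type. The family serves only to supply such a map, through the theorem of Martens and de Melo \cite{MM} that monotone families are full, which is also the starting point of \cite{MW2}. In particular, we assume neither analyticity nor closeness to the standard family.

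The mechanism is the following. The $n^{\text{th}}$ return interval is very lopsided, with a tiny right half whose return time exceeds $b_n$. The left branch of the return map therefore almost has a superattracting fixed point at the critical point. Orbits fall towards it at a doubly exponential rate and leak into the right half after $O(\log b_n)$ returns. The long trip which follows outweighs their entire past. This trip takes place mostly to the right of the critical point when $n$ is even, and mostly to the left when $n$ is odd. So the degeneration of the renormalizations, which is avoided in \cite{MW2}, is what produces the examples.

Several ideas are borrowed. Making typical orbits follow two measures in turn is the plan of \cite{MW2}. Trapping orbits near an almost attracting cycle goes back to the unimodal examples of Johnson \cite{J} and Hofbauer and Keller \cite{HK}. Lemmas \ref{space} and \ref{domains} adapt the monotone extension argument of \cite{MW1,MW3}, and the size estimate in Lemma~\ref{space} uses the same observation as the Expansion Lemma of \cite{MW3}. Proposition~\ref{entry} is a crude quantitative form of the theorems of Misiurewicz \cite{Mi} and Ma\~n\'e \cite{Ma} on orbits which avoid the critical point. The density argument for ergodicity is standard \cite{M,MW1}, and the bound on the number of ergodic measures is that of \cite{GM}. We prove all of these statements in the form in which they are used.

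Definitions and the two quoted results are in \S\ref{prelim}. In \S\ref{times} we estimate the time needed to enter an interval around the critical point. The examples are given in \S\ref{construc}.

\section{Preliminaries}\label{prelim}

\subsection{Lorenz maps}

Fix a critical exponent $\alpha>1$. A \emph{Lorenz map} with critical point $c\in(0,1)$ is a map $f:[0,1]\setminus\{c\}\to[0,1]$ with two increasing branches $f_-$ on $[0,c]$ and $f_+$ on $[c,1]$, of the form $f_\pm(x)=\phi_\pm(|x-c|^\alpha)$, where $\phi_\pm$ are $C^3$ diffeomorphisms. We assume that $f$ has negative Schwarzian derivative, that it is \emph{nontrivial}, $f_+(c)<c<f_-(c)$, and that its fixed points are $0$ and $1$, both hyperbolic repellers.

The letter $K$ stands for positive constants which depend only on $f$ and may change from one occurrence to the next. Lebesgue measure is written $|\cdot|$. We have $Df\le K$, and for every interval $J$ with $c$ as an endpoint
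\begin{equation}\label{power}
K^{-1}|J|^\alpha\le |f(J)|\le K|J|^\alpha .
\end{equation}

We say that $f^k$ is \emph{monotone} on an interval $J$ if $c\notin f^i(J)$ for $0\le i<k$. For $k\ge1$ it is then an increasing diffeomorphism with negative Schwarzian derivative. A maximal such interval is a \emph{branch} of $f^k$. The \emph{distortion} of $f^k$ on $J$ is $\sup_J Df^k/\inf_J Df^k$. The first result we quote is the Koebe Lemma \cite[\S IV.1]{MS}.

\begin{lem}\label{koebe}
Let $f^k$ be monotone on $B$ and let $J\subset B$ be an interval. If both components of $f^k(B)\setminus f^k(J)$ have length at least $\sigma|f^k(J)|$, then the distortion of $f^k$ on $J$ is at most $(1+1/\sigma)^2$.
\end{lem}

\subsection{Renormalization}

The \emph{itinerary} of a point records by the symbols $L$ and $R$ on which side of $c$ its iterates lie. It stops if the orbit hits $c$. For an open interval $U\ni c$, let $U^-$ and $U^+$ be the left and right components of $U\setminus\{c\}$.

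The map $f$ is \emph{infinitely renormalizable of type} $\{(a_n,b_n)\}_{n\ge1}$ if there are open intervals $(0,1)=C_0\supset C_1\supset\cdots$ around $c$ with the following properties. The first-return map $f_n$ to $C_n$ is, up to rescaling, a nontrivial Lorenz map. Until they return to $C_n$, the halves $C_n^-$ and $C_n^+$ have itineraries $LR^{a_n}$ and $RL^{b_n}$ under $f_{n-1}$.

Thus $f_n=f^{T_n^\pm}$ on $C_n^\pm$, where $T_0^\pm=1$ and
\begin{equation}\label{returntimes}
T_n^-=T_{n-1}^-+a_nT_{n-1}^+,\qquad T_n^+=T_{n-1}^++b_nT_{n-1}^- .
\end{equation}
Each branch of $f_n$ fixes an endpoint of $C_n$ and has $c$ in the interior of its image. We put $T_n=T_n^-+T_n^+$.

\subsection{Families of maps}

A \emph{monotone family} \cite{MM} is a family $F_{s,t}$, $(s,t)\in[0,1]^2$, of Lorenz maps with a common critical point, whose diffeomorphisms $\phi_\pm$ vary continuously in $C^3$, and which is arranged as follows. The left branch depends only on $s$ and increases strictly with it, its critical value running from $c$ to $1$. The right branch depends only on $t$ and increases strictly with it, its critical value running from $0$ to $c$. Trivial branches are allowed on the boundary of the square. The second result we quote is the following.

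\begin{thm}[Martens--de Melo]\label{full}
A monotone family is full, that is, it realizes all combinatorics. In particular, it contains an infinitely renormalizable map of any given type $\{(a_n,b_n)\}$.
\end{thm}

See Theorems 1.6 and 1.9 and Proposition 3.3 in the arXiv version of \cite{MM}. They show that the parameters with a prescribed renormalization form a closed set, containing a subfamily whose renormalizations are again a full family. By induction, the parameters with the first $n$ types prescribed form nested nonempty compact sets, which gives the second sentence.

Nothing else about families will be used. So the Main Theorem holds for every family which realizes all combinatorics, whichever variant of the definition of monotonicity is adopted.

\subsection{Covers and measures}

The \emph{cycles} of level $n$ and the limit set are
\[
\Lambda_n^\pm=\bigl\{\overline{f^k(C_n^\pm)} : 0\le k<T_n^\pm\bigr\},\qquad
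\Lambda_n=\Lambda_n^-\cup\Lambda_n^+,\qquad
\OO_f=\bigcap_n\bigcup\Lambda_n .
\]
An orbit which reaches $c$ may be continued by either critical value. An invariant set is \emph{minimal} if all its orbits are dense in it, with either continuation.

The map $f$ is \emph{ergodic} if every measurable set $A$ with $f^{-1}(A)=A$, up to the countably many preimages of $c$, has measure $0$ or $1$. The \emph{empirical measures} of $x$ are $\frac1t\sum_{k<t}\delta_{f^k(x)}$. A \emph{physical measure} is their weak-$\star$ limit for a set of points $x$ of positive Lebesgue measure. We will show that the empirical measures diverge almost everywhere.

\section{The Entry Times}\label{times}

Call an interval $U=(p,q)\ni c$ \emph{admissible}, with periods $T^-,T^+\ge1$, if
\begin{itemize}
\item $f^{T^-}(p)=p$, $f^{T^+}(q)=q$, and the orbits of $p$ and $q$ avoid $U$;
\item $f^{T^\pm}$ is monotone on $U^\pm$, and $c\in f^{T^\pm}(U^\pm)$.
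\end{itemize}
Let $\tau_U(x)=\min\{k\ge0: f^k(x)\in U\}$ be the entry time, which is infinite if there is no such $k$.

\begin{lem}\label{space}
Let $U=(p,q)$ be admissible.
\begin{enumerate}
\item We have $|f^j(U^\pm)|\ge e^{-KT^\pm}$ for $0\le j\le T^\pm$.
\item Let $\tau_U(x)\ge k$, and suppose that the branch of $f^k$ containing $x$ has right endpoint $z\ne1$. Then for some $1\le j\le T^-$ the interval $f^k([x,z))$ contains $f^j([p,c))$ and has the same right endpoint. The symmetric statement holds on the left.
\end{enumerate}
\end{lem}

\begin{proof}
Since $f^{T^\pm}(U^\pm)\supset U^\pm$ and $Df\le K$, we have $|U^\pm|\le e^{KT^\pm}|f^j(U^\pm)|$. For $j=1$ this and \eqref{power} give $|U^\pm|^{\alpha-1}\ge e^{-KT^\pm}$, and (1) follows.

For (2), there is $1\le j\le k$ with $f^{k-j}(z)=c$. As $f^{k-j}(x)\notin U$, the interval $f^{k-j}([x,z))$ contains $[p,c)$ and ends at $c$. Hence $f^j$ is monotone on $U^-$, which forces $j\le T^-$. Now apply $f^j$.
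\end{proof}

\begin{prop}\label{entry}
If $U$ is admissible and $T=T^-+T^+$, then
\[
\int_0^1\tau_U(x)\,dx\le e^{KT^2}.
\]
\end{prop}

\begin{proof}
The integral equals $\sum_{k\ge1}|S_k|$, where $S_k=\{\tau_U\ge k\}$ is a finite union of closed intervals. Call the two branches of $f^k$ which contain $0$ or $1$ \emph{outer}, and let $e_k$ be their total length. Since $0$ and $1$ are the only fixed points and are hyperbolic repellers, $\sum e_k\le K$. By Lemmas \ref{space} and \ref{koebe} there is $D\le e^{KT}$ such that, for all $k$, the distortion of $f^k$ is at most $D$ on each closed interval in $S_k$ which does not lie in an outer branch.

Let $J$ be a nondegenerate component of $S_k$ which does not lie in an outer branch. Each endpoint of $J$ is mapped to $p$ or $q$ before time $k$. So the endpoints of $J'=f^k(J)$ lie on the orbits of $p$ and $q$, and they are fixed by $f^N$, where $N=T^-T^+$.

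We claim that $f^i(J')$ meets $U$ for some $0\le i<N$. Otherwise $f^N$ maps $J'$ diffeomorphically onto itself, and $J$ lies in $S_{k'}$ for all $k'$. Then all iterates of $f^N|J'$ have distortion at most $D^2$, and hence derivative at least $D^{-2}$. If $f^N$ moved a point $y\in J'$, the open interval between $y$ and $f^N(y)$ would have infinitely many disjoint images with lengths bounded below. So $f^N|J'$ is the identity, contradicting its negative Schwarzian derivative.

For the least such $i$, the interval $f^i(J')$ contains $U$, because its endpoints are not in $U$. Therefore a proportion at least
\[
\eta=D^{-1}e^{-KN}|U|\ge e^{-KT^2}
\]
of $J$ lies outside $S_{k+N}$. Summing over $J$ gives
\[
\eta\,(|S_k|-e_k)\le |S_k|-|S_{k+N}| .
\]
The sum over $k$ of the right-hand side is at most $N$. Hence $\sum|S_k|\le N/\eta+K\le e^{KT^2}$.
\end{proof}

From now on $f$ is infinitely renormalizable with all $a_n,b_n\ge2$. Let $W_n$ consist of $c$ and of the points of $C_{n-1}$ whose itinerary under $f_{n-1}$ begins with $LRR$ or $RLL$. This is an open interval, and it will serve as Koebe space. Put $w_n=\dist(c,\partial W_n)$.

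The bound of Proposition~\ref{entry} for $C_n$ itself depends on $b_n$, and is useless for our purpose. The next lemma provides admissible intervals with smaller periods.

\begin{lem}\label{intervals}
For $2\le i\le a_n$ and $2\le j\le b_n$ there is an admissible interval $U=U_n(i,j)\subset W_n$ with periods
\[
T^-=T_{n-1}^-+iT_{n-1}^+,\qquad T^+=T_{n-1}^++jT_{n-1}^- .
\]
Its left half depends only on $i$, its right half only on $j$, and $U_n(a_n,b_n)=C_n$. Moreover,
\begin{gather}
f^k(U^\pm)\cap W_n=\emptyset\quad\text{for }0<k<T^\pm,\label{avoid}\\
|U^-|^\alpha\le \frac{e^{KT_{n-1}^2}}{i},\qquad
|U^+|^\alpha\le \frac{e^{KT_{n-1}^2}}{j},\qquad
w_n\ge e^{-KT_{n-1}} .\label{sizes}
\end{gather}
\end{lem}

\begin{proof}
Let $l$ and $r$ be the left and right branches of $f_{n-1}$. The points of $C_{n-1}$ whose itinerary under $f_{n-1}$ begins with $LR^i$ form an interval $(x_i,c)\supset C_n^-$. The map $g=r^i\circ l=f^{T^-}$ sends it monotonically onto $(r(c),g(c))$. Here $g(c)>c$, because $i\le a_n$ and $f_n$ is nontrivial. Also $r(c)<x_i$, because the itinerary of $r(C_n^+)$ begins with $LL$. So $g$ has a fixed point $p\in(x_i,c)$. For $i=a_n$ we take the left endpoint of $C_n$. Define $q$ symmetrically and let $U=(p,q)\subset W_n$.

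Let $x\in[p,c)$. Its only visits to $C_{n-1}$ at times $0<k<T^-$ are the points $f_{n-1}(x),\dots,f_{n-1}^i(x)$, which lie to the right of $c$. The next visit is $g(x)\ge p$, and if $g(x)<c$ then its itinerary begins with $LR$. So none of these $i$ points has an itinerary beginning with $RLL$, and none lies in $W_n$. Together with the symmetric argument this proves \eqref{avoid}. It also shows that the orbits of $p$ and $q$ avoid $U$, so $U$ is admissible.

The interval $Z=U_n(2,2)\subset W_n$ has periods adding up to $3T_{n-1}$. Lemma~\ref{space}(1) for $Z$ gives the bound on $w_n$. By \eqref{avoid} we have $\tau_Z\ge i$ on $f(U^-)$. Hence \eqref{power} and Proposition~\ref{entry} give
\[
|U^-|^\alpha\le K|f(U^-)|\le \frac Ki\int_0^1\tau_Z\,dx\le \frac{e^{KT_{n-1}^2}}{i}.
\]
The bound for $U^+$ is symmetric.
\end{proof}

\begin{lem}\label{domains}
Let $U=U_n(i,j)$. The set $\{\tau_U=k\}$ is a disjoint union of open intervals, called \emph{entry domains}, which $f^k$ maps monotonically onto $U$. Each of them lies in a branch $B$ of $f^k$ with $f^k(B)\supset W_n$.
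\end{lem}

\begin{proof}
Write $U=(p,q)$, let $\tau_U(x)=k$, and let $B\ni x$ be the branch of $f^k$. By Lemma~\ref{space}(2), the right endpoint of $f^k(B)$ is either $1$ or the right endpoint of $f^h(U^-)$, where $1\le h\le T^-$ and $f^k(x)\le f^h(p)$. The case $h=T^-$ is excluded since $f^k(x)>p$. By \eqref{avoid} this endpoint is not in $W_n$. The same holds on the left, so $f^k(B)\supset W_n$.

Let $I\ni x$ be the preimage of $U$ in $B$. If $f^h(I)$ met $U$ for some $h<k$, it would contain $p$ or $q$, because $f^h(x)\notin U$. Then $f^k(I)=U$ would meet the orbit of $p$ or $q$, which is impossible. So $\tau_U=k$ on $I$.
\end{proof}

\section{The Construction of the Examples}\label{construc}

Let $E(t)=2^{t^3}$. Choose the type inductively, using \eqref{returntimes}, so that for all $n\ge1$
\begin{equation}\label{growth}
a_n\ge E(T_{n-1}),\qquad b_n\ge E(m_n),\qquad\text{where } m_n=E(a_n).
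\end{equation}
Let $f$ be any Lorenz map of this type. Put
\[
d_n=|C_n^-|,\qquad H_n=(c-2d_n,c+2d_n),\qquad V_n=U_n(a_n,m_n).
\]
The interval $V_n$ has the same left half as $C_n$, but its periods do not involve $b_n$. Note that $T_n^-\le a_n^2$ and $T_n\le b_n^2$.

\begin{lem}\label{scales}
There is a sequence $\epsilon_n\to0$ such that the following holds for all large $n$.
\begin{enumerate}
\item The halves $C_n^+$ and $V_n^+$ are shorter than $d_n$, and $H_n\subset W_n$.
\item Each entry domain of $C_n$ or $V_n$, with entry time $k$, lies in an interval of length at most $\epsilon_n$ which $f^k$ maps monotonically onto $H_n$ with distortion at most $4$.
\item The set $\{\tau_{V_n}\le\sqrt{b_n}\}$ has measure at least $\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{sizes} and \eqref{growth}, $(d_n/w_n)^\alpha\le e^{KT_{n-1}^2}\,2^{-T_{n-1}^3}\to0$. By Lemma~\ref{space}(1), $d_n\ge e^{-Ka_n^2}$. On the other hand, \eqref{sizes} bounds both $|C_n^+|^\alpha$ and $|V_n^+|^\alpha$ by $e^{Ka_n^2}\,2^{-a_n^3}$, which is $o(d_n^\alpha)$. This proves (1).

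For large $n$ the interval $(c-w_n/3,c+w_n/3)$ contains $H_n$. By Lemmas \ref{domains} and \ref{koebe}, $f^k$ has distortion at most $4$ on its preimage in the branch containing the entry domain. This gives (2) with $\epsilon_n=24d_n/w_n$.

The periods of $V_n$ add up to at most $2m_nT_{n-1}$, and $(m_nT_{n-1})^2=o(m_n^3)=o(\log b_n)$. So Proposition~\ref{entry} gives $\int\tau_{V_n}\,dx\le b_n^{1/4}$ for large $n$, and (3) follows from Markov's inequality.
\end{proof}

The next proposition says that many points reach $C_n^+$ in a time which is negligible compared with its return time $T_n^+>b_n$.

\begin{prop}\label{early}
Let $X_n$ be the set of points whose orbit visits $C_n^+$ within $2\sqrt{b_n}$ steps. Then $\liminf|X_n|>0$.
\end{prop}

\begin{proof}
Let $n$ be large and let $l=f^{T_n^-}$ be the left branch of $f_n$. Put
\[
s(x)=\frac{c-x}{d_n},\qquad \delta=\frac{l(c)-c}{d_n}>0 .
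\]
The interval $f(C_n^-)$ lies in an entry domain of $C_n$ with entry time $T_n^--1$, and $|l(C_n^-)|\le|C_n|\le2d_n$. So Lemma~\ref{scales}(2) and \eqref{power} give, for $x\in C_n^-$,
\[
\delta+s(l(x))=\frac{l(c)-l(x)}{d_n}\le 8\,\frac{|f((x,c))|}{|f(C_n^-)|}\le K s(x)^\alpha .
\]
Fix $\beta\in(1,\alpha)$ and $s_0\in(0,1)$, independent of $n$, such that $Ks^\alpha\le s^\beta$ for $0\le s\le s_0$. Let $G=(c-s_0d_n,c)$. If $x\in G$ and $l(x),\dots,l^N(x)$ all lie in $C_n^-$, where $N\ge1$, then by induction
\[
\delta+s(l^N(x))\le s_0^{\beta^N}.
\]
By \eqref{avoid} at level $n+1$, the point $l(c)$ is not in $W_{n+1}$. Hence $\delta\ge w_{n+1}\ge e^{-KT_n}\ge e^{-Kb_n^2}$, and therefore $N\le K\log b_n$. It follows that every point of $G$ which is not a preimage of $c$ reaches $C_n^+$ within $Ka_n^2\log b_n$ iterates of $f$. Since $a_n\le\log b_n$, this is less than $\sqrt{b_n}$.

Finally, $G\subset V_n$ and $|G|\ge\frac12s_0|V_n|$. By Lemma~\ref{scales}(2), a proportion at least $s_0/8$ of each entry domain of $V_n$ lands in $G$ upon entry. By Lemma~\ref{scales}(3), $|X_n|\ge s_0/16$.
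\end{proof}

Together with Theorem~\ref{full}, the following result proves the Main Theorem.

\begin{thm}\label{example}
Let $f$ be an infinitely renormalizable Lorenz map whose type satisfies \eqref{growth}. Then
\begin{itemize}
\item $f$ is ergodic,
\item $\OO_f$ is a minimal Cantor set of measure zero, and it is the $\omega$-limit set of almost every point,
\item the empirical measures of almost every point diverge, so $f$ has no physical measure,
\item $\OO_f$ carries exactly two ergodic probability measures.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{entry}, almost every orbit avoids $c$ and enters every $C_n$.

\smallskip
\emph{Ergodicity and measure zero.} Let $A$ be a forward invariant set of positive measure, and let $x$ be a density point of $A$ whose orbit enters every $C_n$. Lemma~\ref{scales}(2) gives intervals shrinking to $x$ which are mapped onto $H_n$ with distortion at most $4$. Hence
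\[
|A\cap H_n|/|H_n|\to1 .
\]
So two disjoint forward invariant sets cannot both have positive measure, and $f$ is ergodic. The set $\OO_f$ is forward invariant. For large $n$, \eqref{avoid} shows that it meets $H_n$ only inside $\overline{C_n}$, and $|C_n|\le\frac12|H_n|$. Therefore $|\OO_f|=0$.

\smallskip
\emph{The attractor.} Each interval of $\Lambda_n$ lies in the closure of an entry domain of $C_n$, so for large $n$ its length is at most $\epsilon_n$. After an orbit has visited $\overline{C_n}$, it consists of successive passages through the cycles $\Lambda_n^-$ and $\Lambda_n^+$. A passage through either cycle of level $n+1$ visits every interval of $\Lambda_n$. So an orbit which visits every $\overline{C_n}$ has $\omega$-limit set $\OO_f$. This applies to almost every orbit, and to every orbit in $\OO_f$, which is therefore minimal.

The orbit of $f_-(c)$ lies in $\OO_f$ and accumulates at $c$, but by \eqref{avoid} it never hits $c$. So it is infinite, and as it accumulates at every point of $\OO_f$, there are no isolated points. Being compact and of measure zero, $\OO_f$ is a Cantor set.

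\smallskip
\emph{Divergence.} Let $\rho_n^\pm$ be the proportion of the times $0\le k<T_n^\pm$ at which $f^k(C_n^\pm)$ lies to the right of $c$. Then $\rho_0^-=0$ and $\rho_0^+=1$. A passage through $\Lambda_n^\pm$ consists of one passage through $\Lambda_{n-1}^\pm$ followed by at least $a_n$ passages through $\Lambda_{n-1}^\mp$. Hence $|\rho_n^\pm-\rho_{n-1}^\mp|\le T_{n-1}/a_n$. Since
\[
\sum_{n\ge1}\frac{T_{n-1}}{a_n}\le\sum_{t\ge2}t\,2^{-t^3}<0.01,
\]
we get $\rho_n^+>0.99$ for even $n$ and $\rho_n^+<0.01$ for odd $n$.

Let $\rho(x,t)=\frac1t\#\{0\le k<t: f^k(x)>c\}$. If $x\in X_n$ visits $C_n^+$ at time $t\le2\sqrt{b_n}$, then
\[
|\rho(x,t+T_n^+)-\rho_n^+|\le t/T_n^+\le 2/\sqrt{b_n}.
\]
By Proposition~\ref{early}, the points which lie in $X_n$ for infinitely many even $n$ form a set of positive measure. The same is true for odd $n$. The upper and lower limits of $\rho(x,t)$ are invariant functions of $x$, so by ergodicity
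\begin{equation}\label{oscillate}
\limsup_{t\to\infty}\rho(x,t)\ge0.99,\qquad \liminf_{t\to\infty}\rho(x,t)\le0.01
\end{equation}
for almost every $x$.

Visits to $C_n$ are at least $T_n^-$ steps apart, so every accumulation point of the empirical measures gives zero mass to $c$. By \eqref{oscillate}, the empirical measures of almost every point therefore have two different accumulation points.

\smallskip
\emph{The invariant measures.} These two accumulation points are carried by $\OO_f$. They are invariant, because they give no mass to the discontinuity. By ergodic decomposition, $\OO_f$ carries at least two ergodic probability measures.

Let $\mu_n^-$ and $\mu_n^+$ be the invariant probability measures on the periodic orbits of the left and right endpoints of $C_n$. Fix a subsequence along which they converge to $\mu^-$ and $\mu^+$. Let $\mu$ be an ergodic probability measure on $\OO_f$. By Birkhoff's theorem, it is the limit of the empirical measures of some point of $\OO_f$. During each passage through $\Lambda_n^\pm$, the orbit of this point stays within $\epsilon_n$ of the corresponding periodic orbit. So there is a convex combination $\nu_n$ of $\mu_n^-$ and $\mu_n^+$ with $|\int\varphi\,d\mu-\int\varphi\,d\nu_n|\le\epsilon_n$ for all $1$-Lipschitz functions $\varphi$. In the limit, $\mu$ lies on the segment from $\mu^-$ to $\mu^+$. Ergodic measures are extreme points of the set of invariant probability measures, so a segment contains at most two of them.
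\end{proof}

\begin{rem}
Condition \eqref{growth} depends neither on $f$ nor on $\alpha$, and no attempt was made to optimize it. It leaves infinitely many choices at each level, so every monotone family contains uncountably many examples.
\end{rem}

\end{document}
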